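\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\red}{\twoheadrightarrow}
\newcommand{\wh}{\twoheadrightarrow_{\mathrm{wh}}}
\newcommand{\sem}[1]{[\![#1]\!]}
\newcommand{\cK}{\mathbf{K}}
\newcommand{\cS}{\mathbf{S}}
\newcommand{\Sel}{\mathsf{Sel}}
\newcommand{\Fst}{\mathsf{Fst}}
\newcommand{\Snd}{\mathsf{Snd}}
\newcommand{\true}{\mathsf{tt}}
\newcommand{\false}{\mathsf{ff}}
\newcommand{\step}[1]{\medskip\noindent\emph{--- #1:}\par\noindent}

\title{Every effective language embeds into the lambda calculus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

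\begin{abstract}
We determine which programming languages can be translated faithfully and compositionally into the pure untyped lambda calculus.

A language is given by a signature with variable binding and a congruence on its closed terms. A translation is a morphism obtained from initiality: it replaces each constructor by a fixed combinator, variables by variables, and binders by lambda abstractions. We prove that a congruence is the kernel of such a translation modulo $\beta$--conversion \emph{if and only if it is recursively enumerable}. No confluence, termination, linearity or sequentiality is assumed, and the same translation is faithful modulo $\beta\eta$.

It follows that the closed term model of the lambda calculus contains every recursively enumerable applicative structure. The method also shows that the finitely generated groups of lambda terms under composition are exactly the recursively presented ones. The main theorem fails if closed terms are replaced by open terms, or conversion by reduction.
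\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We characterize the languages whose programs embed into the pure lambda calculus by a translation that preserves the syntactic structure.

Initial semantics produces such translations. Ahrens \cite{Ahrens} shows that a language specified by a 2--signature is initial among the representations of that signature. Every representation in the lambda calculus therefore induces a translation that commutes with substitution and respects the rules of the language. His concluding example translates PCF in this way. Initiality does not say \emph{which} languages can be represented in the lambda calculus, nor whether different programs stay different after translation.

The Church--Turing thesis does not answer these questions. It lets us encode programs as data, but equal programs then receive different codes. When equality of programs is undecidable, no computable normalization of codes can repair this. Familiar undefinability results, for instance for parallel or, suggest that many languages have no faithful translation at all. We show that, for programs up to conversion, computability is the only obstruction.

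\subsection{Summary}

We call a closed term a \emph{program}. A \emph{translation} $\tau$ assigns a closed lambda term $F_f$ to each constructor $f$ and is defined by
\[
 \tau(x)=x,\qquad
 \tau\bigl(f(\vec x_1.t_1,\dots,\vec x_m.t_m)\bigr)
   =F_f\,(\lambda\vec x_1.\tau t_1)\cdots(\lambda\vec x_m.\tau t_m).
\]
We call it \emph{faithful} if it both preserves and reflects equality of programs.

\subsubsection{Programs up to Conversion}

Our main result (Thm.~\ref{thm:main}) is the following.

\begin{quote}\itshape
Let $\sim$ be a relation on the programs over an effective signature. There is a translation $\tau$ with
\[ p\sim q\quad\Longleftrightarrow\quad \tau p=_\beta\tau q \]
for all programs $p,q$ if and only if $\sim$ is a recursively enumerable congruence.
\end{quote}

\noindent
The way in which $\sim$ is presented plays no role. Its rules may overlap, be non--linear, or have premisses, and the language may be typed (Cor.~\ref{cor:typed}). Any translation that merely preserves $\sim$ can be made faithful without losing its computational behaviour (Cor.~\ref{cor:refine}). Moreover, the closed lambda terms modulo $\beta$, with their own application, contain a copy of every recursively enumerable applicative structure (Cor.~\ref{cor:app}). In particular they contain the term model of every recursively enumerable lambda theory.

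The proof has two independent parts. First, all equations of a language can be derived from a \emph{recursion scheme}, that is, from recursive definitions without any pattern matching. The language itself is a set--theoretic model of this scheme, so the scheme proves no unwanted equation. Second, every simply typed recursion scheme can be encoded in the pure lambda calculus without creating new equations (Prop.~\ref{prop:encoding}).

\subsubsection{Open Terms and Reduction}

No language at all is universal for equations between open terms (Prop.~\ref{prop:open}). A terminating system of two rules shows that $\beta$--\emph{reduction} is not universal either (Prop.~\ref{prop:red}). Both kinds of information can nevertheless be recovered from a translation through fixed contexts (Cors.~\ref{cor:open} and~\ref{cor:order}). For one class of equations between open terms we obtain an exact answer. A finitely generated group embeds into the lambda terms under composition if and only if it is recursively presented (Thm.~\ref{thm:groups}).

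\subsection{Related Work}

\paragraph{Initial semantics}
Initiality for syntax with binding goes back to, among others, Fiore, Plotkin and Turi \cite{FPT}, and to Hirschowitz and Maggesi \cite{HM} in the form using modules over monads. Reduction rules are added in \cite{Ahrens,Ahrens12,AHLM}. These works construct a translation from a given representation, whereas we construct the representation. Our translations are also macro translations in the spirit of Felleisen \cite{Felleisen}, but we compare programs by conversion and not by termination.

\paragraph{Encodings of rewrite systems}
Berarducci and B\"ohm \cite{BB} and Dal Lago and Martini \cite{DLM} encode classes of orthogonal constructor systems in the lambda calculus. Their encodings inspect data and simulate reduction. Ours make no assumption on the rules and never inspect their arguments.

\paragraph{Plotkin terms}
The closest earlier work descends from Plotkin's counterexample to the $\omega$--rule \cite{Plotkin}. Statman \cite{Statman98,SB} proved that every uniformly recursively enumerable partition of the closed terms into $\beta$--closed blocks is the kernel of a combinator. In \cite{Statman16} he showed that every semigroup with recursively enumerable word problem can be represented pointwise in the lambda calculus. The device by which we enforce one equation is a variant of Plotkin's terms, and we claim no novelty for that idea.

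The partition theorem does not give our result directly. In a compositional translation the terms to be identified contain the identifying combinator itself, at any depth and under binders. One has to exclude identifications that justify each other in a circle. This is the purpose of the model and of the encoding result. As far as we know, the theorem for arbitrary signatures, and any version with variable binding, are new.

\paragraph{Embedding theorems}
Engeler \cite{Engeler} embeds every applicative structure into a graph model. Embeddings between combinatory algebras are studied in \cite{GT,LST}. Statman \cite{Statman21} embeds every countable semigroup into a \emph{quotient} of the semigroup of lambda terms. Our embeddings land in the pure term model itself. The group of \emph{invertible} terms is trivial modulo $\beta$ and consists of the finite hereditary permutations modulo $\beta\eta$; see \cite[Ch.~21]{Barendregt} and \cite{BDMS}. The groups of Thm.~\ref{thm:groups} have another idempotent as their unit.

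\subsection{Synopsis}
Section~\ref{sec:lang} fixes the notions of language and translation. Section~\ref{sec:schemes} encodes recursion schemes. Section~\ref{sec:main} contains the main theorem and its consequences. Section~\ref{sec:beyond} treats open terms and reduction, and the last section lists open questions.

\section{Languages \& Translations}\label{sec:lang}

\subsection{Signatures and Congruences}

As in \cite{Ahrens}, an \emph{arity} is a list of natural numbers and a \emph{1--signature} $S$ is a family of arities, indexed by the \emph{constructors}. We always assume that $S$ is \emph{effective}: the constructors form a decidable set and their arities are computable. Over a countably infinite set of variables, the \emph{terms} are
\[ t::=x\mid f(\vec x_1.t_1,\dots,\vec x_m.t_m), \]
where $f$ has arity $[n_1,\dots,n_m]$ and $\vec x_i$ is a list of $n_i$ distinct variables bound in $t_i$. Terms are taken up to renaming of bound variables. We abbreviate ``recursively enumerable'' to r.e.

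\begin{definition}[Program Congruence]
A \emph{program congruence} is an equivalence relation $\sim$ on programs with the following property. If $s\sim t$, and $p'$ arises from a program $p$ by replacing one occurrence of the closed subterm $s$ by $t$, then $p\sim p'$.

For arbitrary terms we write $u\approx v$ if $v$ arises from $u$ by finitely many such replacements of closed subterms.
\end{definition}

\begin{lemma}\label{lem:approx}
The relation $\approx$ is an equivalence relation, is compatible with all constructors, and agrees with $\sim$ on programs. If $u_i\approx v_i$ for all $i$, then $t[\vec u/\vec x]\approx t[\vec v/\vec x]$.
\end{lemma}

\begin{proof}
A closed subterm stays a closed subterm when the surrounding term is placed under a constructor or substituted into another term. A sequence of replacements starting from a program stays among the programs and within one $\sim$--class.
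\end{proof}

\begin{example}[2--Signatures]\label{ex:2sig}
The reduction preorder of the language generated by a 2--signature \cite{Ahrens} is propagated into subterms. The conversion relation that it generates on programs is therefore a program congruence. It is r.e.\ whenever reduction is, for instance for finitely many rules written with constructors and substitution.
\end{example}

\begin{example}[Parallel Or]\label{ex:por}
Extend the lambda calculus with $\beta$--reduction by constants $\true,\false$, a constructor $\mathsf{por}$ of arity $[0,0]$, and the rules
\[ \mathsf{por}(\true,x)\leadsto\true,\qquad \mathsf{por}(x,\true)\leadsto\true,\qquad \mathsf{por}(\false,\false)\leadsto\false. \]
By Berry's sequentiality theorem \cite[Sec.~14.4]{Barendregt}, no lambda term satisfies these rules for the usual booleans.
\end{example}

\subsection{Translations}

\begin{definition}[Translation]
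A \emph{translation} of $S$ is a computable family $(F_f)$ of closed pure lambda terms, indexed by the constructors. It acts on terms by $\tau(x)=x$ and
\[ \tau\bigl(f(\vec x_1.t_1,\dots,\vec x_m.t_m)\bigr)
   =F_f\,(\lambda\vec x_1.\tau t_1)\cdots(\lambda\vec x_m.\tau t_m). \]
\end{definition}

The maps $(M_1,\dots,M_m)\mapsto F_f(\lambda\vec x_1.M_1)\cdots(\lambda\vec x_m.M_m)$ are morphisms of modules over the monad of lambda terms. They form a representation of $S$, and $\tau$ is the initial morphism into it. In particular $\tau$ commutes with substitution.

\begin{remark}[about generality]
Every representation of a finite signature in the monad of lambda terms modulo $\beta$ has this form. Let $\varphi$ be the module morphism representing $f$, and put $F_f:=\lambda z_1\dots z_m.\varphi(z_1\vec x_1,\dots,z_m\vec x_m)$. Since $\varphi$ commutes with the substitution $z_i:=\lambda\vec x_i.M_i$, we get $\varphi(M_1,\dots,M_m)=_\beta F_f(\lambda\vec x_1.M_1)\cdots(\lambda\vec x_m.M_m)$.
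\end{remark}

\subsection{Facts about the Lambda Calculus}

We write $\wh$ for weak head reduction, the deterministic reduction generated by
\[ (\lambda x.M)\,N\,N_1\cdots N_k\to M[N/x]\,N_1\cdots N_k\qquad(k\ge 0). \]
We use the following classical results \cite{Barendregt}.

\begin{enumerate}
\item $\beta\eta$--reduction is confluent.
\item (Postponement) If $U\red_{\beta\eta}V$, then $U\red_\beta U'\red_\eta V$ for some $U'$.
\item (Standardization) If $U\red_\beta V$, then $U\wh U_0$ for a term $U_0$ such that one of the following holds:
 \begin{itemize}
 \item $U_0=V$ is a variable;
 \item $U_0=\lambda x.U_1$ and $V=\lambda x.V_1$, with $U_1\red_\beta V_1$;
 \item $U_0=U_1U_2$ and $V=V_1V_2$, with $U_1\red_\beta V_1$ and $U_2\red_\beta V_2$.
 \end{itemize}
\item Every computable function is definable on the Church numerals $\underline n$.
\end{enumerate}

We also use that simply typed terms have $\beta$--normal forms. As usual, $\cK=\lambda xy.x$ and $\cS=\lambda xyz.xz(yz)$.

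\section{Recursion Schemes and their Encoding}\label{sec:schemes}

In this section we show that recursive definitions can be implemented in the pure lambda calculus without accidental equalities. \emph{Typed terms} are simply typed lambda terms in Church style over one base type $o$, possibly containing typed constants.

\subsection{Schemes and Models}

\begin{definition}[Scheme]
A \emph{scheme} is a decidable set of constants together with, for each constant $c$, a type and a closed typed term $T_c$ of that type, both computable from $c$. The term $T_c$ may contain any of the constants. The rules $c\to T_c$ are the \emph{$\delta$--rules}. A constant is \emph{inert} if $T_c=c$.
\end{definition}

\begin{definition}[Model]
A \emph{model} of a scheme interprets $o$ by a nonempty set, function types by full function spaces, and each constant $c$ by an element $\sem c$ of its type, such that $\sem c=\sem{T_c}$ for all $c$.
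\end{definition}

No continuity or computability is required of a model. Every model validates $\beta$, $\eta$ and $\delta$.

\begin{proposition}[Encoding]\label{prop:encoding}
For every scheme there is a computable family of closed pure lambda terms $Q_c$ with the following properties. Write $M^*$ for the result of erasing the types in $M$ and replacing each constant $c$ by $Q_c$.
\begin{enumerate}
\item[(a)] $Q_c=_\beta T_c^{\,*}$ for every constant $c$.
\item[(b)] If $M$ and $N$ have the same type in the same context and $M^*=_{\beta\eta}N^*$, then $\sem M=\sem N$ in every model.
\end{enumerate}
\end{proposition}

The proof occupies the rest of this section.

\subsection{Elementary Schemes and Codes}

Call a scheme \emph{elementary} if it has infinitely many constants and each $T_c$ has one of four shapes:
\[ (1)\ \text{a typed instance of }\cK,\qquad (2)\ \text{a typed instance of }\cS,\qquad (3)\ c'c'',\qquad (4)\ c', \]
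where $c'$ and $c''$ are constants.

\begin{lemma}
It suffices to prove Prop.~\ref{prop:encoding} for elementary schemes.
\end{lemma}

\begin{proof}
A \emph{combinatory term} is a typed term built by application from the constants and from typed instances of $\cK$ and $\cS$. Bracket abstraction computes from $T_c$ a combinatory term $a_c$ with $a_c=_\beta T_c$. Form a new scheme with one constant $[a]$ for each combinatory term $a$, and rules
\[ [\cK]\to\cK,\qquad[\cS]\to\cS,\qquad[ab]\to[a]\,[b],\qquad[c]\to[a_c]. \]
It is elementary. Given an encoding of it, put $Q_c:=Q_{[c]}$. Induction on $a$ gives $Q_{[a]}=_\beta a^*$, so $Q_c=_\beta Q_{[a_c]}=_\beta T_c^{\,*}$. This is (a). A model of the old scheme extends to the new one by $\sem{[a]}:=\sem a$, which gives (b).
\end{proof}

From now on the scheme is elementary, and its constants are computably numbered as $c_0,c_1,\dots$. We attach to $c_n$ the \emph{marker}
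\[ \widehat n:=\lambda z.\,z\,(\lambda x.xx)\,\underline n . \]
Distinct markers are not $\beta\eta$--convertible. Each marker has a $\beta\eta$--normal form, which contains $xx$ and hence is not simply typable.

The numeral $\underline n$ can be extracted from $\widehat n$. So there are closed terms $\Sel$, $\Fst$, $\Snd$ such that
\begin{itemize}
\item $\Sel\,\widehat n=_\beta\lambda s_1s_2s_3s_4.s_k$ if $T_{c_n}$ has shape $(k)$;
\item $\Fst\,\widehat n=_\beta\widehat l$ if $T_{c_n}$ is $c_lc_r$ or $c_l$;
\item $\Snd\,\widehat n=_\beta\widehat r$ if $T_{c_n}$ is $c_lc_r$.
\end{itemize}
Put $X:=WW$, where
\begin{align*}
 W:=\lambda wi.\ \Sel\,i\ &(\lambda d.\cK)\ (\lambda d.\cS)\\
  &\Bigl(\lambda d.\ \bigl(ww(\Fst\,i)(\Fst\,i)\bigr)\bigl(ww(\Snd\,i)(\Snd\,i)\bigr)\Bigr)\\
  &\bigl(\lambda d.\ ww(\Fst\,i)(\Fst\,i)\bigr).
\end{align*}

\begin{definition}[Code, Pending Term]
A \emph{code} of $c_n$ is a term $X\,I\,I$ with $I$ closed and $I=_\beta\widehat n$. We put $Q_{c_n}:=X\,\widehat n\,\widehat n$.

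A term is \emph{pending for $c_n$} if it is an application $G\,J$ with $X\,I\red_{\beta\eta}G$ and $I\red_{\beta\eta}J$ for some code $X\,I\,I$ of $c_n$.

Let $M$ be an untyped term with constants and $U$ a pure term. We write $M\rhd_0U$ if $U$ arises from $M$ by replacing each occurrence of a constant by a code of it. We write $M\rhd U$ if each occurrence is replaced by a term pending for it.
\end{definition}

Pending terms are closed, and codes are pending. The second copy of $I$ in a code is never used. It keeps the marker visible for as long as the constant has not been unfolded. Below, $T_c$ also denotes the erasure of $T_c$.

\begin{lemma}\label{lem:unfold}
If $X\,I\,I$ is a code of $c$, then $X\,I\wh\lambda d.B$ for a closed term $B$ with $T_c\rhd_0B$.
\end{lemma}

\begin{proof}
Two weak head steps lead from $X\,I$ to $\Sel\,I\,B_1B_2B_3B_4$, where $B_1,\dots,B_4$ are the four displayed abstractions with $W$ for $w$ and $I$ for $i$. Let $T_c$ have shape $(k)$. For variables $s_1,\dots,s_4$ we have $\Sel\,I\,s_1s_2s_3s_4\red_\beta s_k$, and this can be done by weak head steps, by standardization. Substituting $B_j$ for $s_j$ gives $X\,I\wh B_k$, and $B_k$ has the required form.
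\end{proof}

All codes of a constant are $\beta$--convertible. Hence Lem.~\ref{lem:unfold} proves part (a) of Prop.~\ref{prop:encoding}.

\subsection{Reading Reductions Back}

\begin{lemma}\label{lem:readback}
If $M\rhd_0U$ and $U\red_{\beta\eta}V$, then $M\red_{\beta\eta\delta}M'$ for some $M'$ with $M'\rhd V$.
\end{lemma}

\begin{proof}
We treat weak head reductions, then $\beta$--reductions, then $\eta$--steps. The lemma follows from the last two by postponement.

\step{Weak head reductions}
If $U\wh U'$, we claim that $M\red_{\beta\delta}M_0$ for a term $M_0$ satisfying one of the following:
\begin{enumerate}
\item[(i)] $M_0\rhd_0U'$;
\item[(ii)] $M_0=c\,N_1\cdots N_k$ and $U'=G\,I\,U_1\cdots U_k$, where $k\geq0$, $X\,I\,I$ is a code of $c$, $X\,I\wh G$, and $N_j\rhd_0U_j$ for all $j$.
\end{enumerate}
Initially (i) holds. Consider one more weak head step from $U'$.

Suppose (i) holds. If $M_0$ is an abstraction or is headed by a variable, there is no such step. If $M_0$ has a weak head redex, the step contracts the corresponding redex of $U'$. Contracting it in $M_0$ restores (i), because codes are closed. If $M_0$ is headed by a constant, then (ii) holds with $G=X\,I$.

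Suppose (ii) holds. If the closed term $G$ is not an abstraction, the step takes place in $G$, and (ii) persists. Otherwise $G$ is the term $\lambda d.B$ of Lem.~\ref{lem:unfold}, since weak head reduction is deterministic. The step then leads to $B\,U_1\cdots U_k$, and (i) holds for the $\delta$--reduct $T_c\,N_1\cdots N_k$ of $M_0$.

\step{$\beta$--reductions}
Assume $U\red_\beta V$. We use induction on $V$, for all $M$ and $U$. Take $U\wh U_0$ as given by standardization, and let $M_0$ be as in the claim for $U'=U_0$.

If (i) holds and $M_0$ is not a constant, then $M_0$, $U_0$ and $V$ are the same variable, or all abstractions, or all applications. We conclude by the induction hypothesis for the immediate subterms.

Otherwise (ii) holds, and $V=V_1V_2$. If $k=0$, then $G\red_\beta V_1$ and $I\red_\beta V_2$. So $V$ is pending for $c$, and we take $M'=c$. If $k\geq1$, then
\[ c\,N_1\cdots N_{k-1}\ \rhd_0\ X\,I\,I\,U_1\cdots U_{k-1}\ \red_\beta\ V_1
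   \qquad\text{and}\qquad N_k\rhd_0U_k\red_\beta V_2 . \]
The induction hypothesis applies to $V_1$ and to $V_2$.

\step{$\eta$--steps}
Let $M\rhd U$ and $U\to_\eta V$. We show that $M'\rhd V$, where $M'$ is $M$ or an $\eta$--reduct of $M$.

Suppose the redex lies in one of the pending terms $G\,J$ that replace the constants. Being an abstraction, it lies in $G$ or in $J$. The term stays pending, so $M\rhd V$.

Otherwise the redex $\lambda x.U_1x$ corresponds to a subterm $\lambda x.N$ of $M$ with $N\rhd U_1x$. Since $U_1x$ is not closed, $N$ is not a constant. So $N=N_1x$ with $N_1\rhd U_1$. The terms $N_1$ and $U_1$ have the same free variables, hence $\lambda x.N_1x$ is an $\eta$--redex, which we contract.
\end{proof}

Call an untyped term with constants \emph{typable} if it is the erasure of a typed term. Every $\beta\eta\delta$--reduction of an erasure lifts to the typed term. So subterms and reducts of typable terms are typable.

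\begin{lemma}[Unique Reading]\label{lem:unique}
If $M$ and $N$ are typable, $M\rhd V$ and $N\rhd V$, then $M=N$.
\end{lemma}

\begin{proof}
We first show that no typable term $N$ satisfies $N\rhd J$ with $J=_{\beta\eta}\widehat n$. Pending terms are reducts of codes, so we would have $N\rhd_0U\red_{\beta\eta}J$ for some $U$. By confluence $U$ reduces to the normal form $Y$ of $\widehat n$. By Lem.~\ref{lem:readback}, $N$ reduces to some $N'\rhd Y$. A pending term is a closed application and thus contains a $\beta$--redex. So $N'$ contains no constants, and $N'=Y$. But $N'$ is typable and $Y$ is not.

Now we use induction on $V$. Suppose $M=c_n$. Then $V=G\,J$ with $J=_{\beta\eta}\widehat n$. If $N$ were not a constant, we would have $N=N_1N_2$ with $N_2\rhd J$, which we have just excluded. So $N=c_m$ for some $m$. Then $\widehat m=_{\beta\eta}J=_{\beta\eta}\widehat n$, whence $m=n$. The case where $N$ is a constant is symmetric. If neither is a constant, both have the same outermost form as $V$, and the induction hypothesis applies.
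\end{proof}

\begin{proof}[Proof of Prop.~\ref{prop:encoding}(b)]
Let $V$ be a common $\beta\eta$--reduct of $M^*$ and $N^*$. By Lems.~\ref{lem:readback} and~\ref{lem:unique}, the erasures of $M$ and $N$ have a common $\beta\eta\delta$--reduct. Lift the two reductions to the typed terms, and continue to $\beta$--normal forms without unfolding any further constants. We obtain $\beta$--normal typed terms with the same erasure, the same type and the same context.

These two terms are equal. Indeed, in a $\beta$--normal term the expected type determines the types of the leading bound variables, and the head variable or constant determines the types of the arguments. Since models validate $\beta\eta\delta$, we get $\sem M=\sem N$.
\end{proof}

\section{Universality of the Lambda Calculus}\label{sec:main}

\subsection{The Embedding Theorem}

\begin{theorem}\label{thm:main}
Let $S$ be an effective 1--signature and $\sim$ an r.e.\ program congruence over $S$. There is a translation $\tau$ such that, for all terms $u$ and $v$,
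\[ u\approx v\quad\Longleftrightarrow\quad\tau u=_\beta\tau v\quad\Longleftrightarrow\quad\tau u=_{\beta\eta}\tau v. \]
In particular, $p\sim q$ if and only if $\tau p=_\beta\tau q$, for all programs $p$ and $q$.

Conversely, for every translation $\tau$, the relation $\tau p=_\beta\tau q$ is an r.e.\ program congruence.
\end{theorem}

\begin{proof}
The converse holds because $\tau$ is computable and compositional, and $=_\beta$ is an r.e.\ congruence.

For the main statement we may assume that there is a program. Otherwise $\approx$ is equality, and we add a constructor without arguments and take equality for $\sim$. Fix a computable enumeration $(s_j,t_j)_{j\in\mathbb N}$ of all pairs of programs with $s_j\sim t_j$.

We define a scheme, show that it proves all these equations, and show that the terms modulo $\approx$ form a model of it.

\step{The scheme}
Write $o^n\to o$ for the type $o\to\dots\to o\to o$ with $n$ arguments. For each constructor $f$ of arity $[n_1,\dots,n_m]$ take an inert constant
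\[ \bar f:(o^{n_1}\to o)\to\dots\to(o^{n_m}\to o)\to o. \]
For each $j\in\mathbb N$ take constants
\[ P_j,\ Z_j,\ L_j:o\to o,\qquad R_j:o,\qquad C_j:o\to o\to o, \]
of which $C_j$ is inert. To a term $t$ over $S$ we associate a typed term $t^\circ$ of type $o$, all of whose variables have type $o$. We put $x^\circ:=x$. For $t=f(\vec x_1.t_1,\dots,\vec x_m.t_m)$ we put
\[ t^\bullet:=\bar f\,(\lambda\vec x_1.t_1^\circ)\cdots(\lambda\vec x_m.t_m^\circ)
   \qquad\text{and}\qquad t^\circ:=P_0\,t^\bullet. \]
For the $j$--th pair of programs define the closed terms
\[ M_j:=Z_{j-1}\bigl(\cdots(Z_0\,s_j^\bullet)\cdots\bigr),\qquad
   N_j:=Z_{j-1}\bigl(\cdots(Z_0\,t_j^\bullet)\cdots\bigr), \]
with $M_0=s_0^\bullet$ and $N_0=t_0^\bullet$. The remaining rules are
\begin{align*}
 P_j&\to\lambda y.\,P_{j+1}\,(Z_j\,y), & L_j&\to\lambda y.\,L_j\,(C_j\,M_j\,y),\\
 Z_j&\to\lambda y.\,L_j\,(C_j\,y\,R_j), & R_j&\to C_j\,N_j\,R_j.
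\end{align*}
They are computable, so this is a scheme.

Read $C_j$ as adding an entry at the front of a list. Then $Z_j\,y$ generates the two--sided sequence $\cdots M_j\,M_j\,y\,N_j\,N_j\cdots$, which has no distinguished origin. The two choices $y=M_j$ and $y=N_j$ give the same sequence.

\step{The translation}
Apply Prop.~\ref{prop:encoding} to this scheme, and put
\[ F_f:=\lambda a_1\dots a_m.\ Q_{P_0}\,(Q_{\bar f}\,a_1\cdots a_m). \]
By induction on $t$, the resulting translation satisfies $\tau t=_\beta(t^\circ)^*$.

\step{Congruent terms have convertible translations}
Modulo $\beta\delta$, the rules for $Z_j$, $L_j$ and $R_j$ give
\[ Z_j\,M_j\;=\;L_j(C_j\,M_j\,R_j)\;=\;L_j\,R_j\;=\;L_j(C_j\,N_j\,R_j)\;=\;Z_j\,N_j. \]
Unfolding $P_0,\dots,P_j$, we obtain
\[ s_j^\circ\;=\;P_{j+1}(Z_j\,M_j)\;=\;P_{j+1}(Z_j\,N_j)\;=\;t_j^\circ. \]
By Prop.~\ref{prop:encoding}(a), $\tau s_j=_\beta\tau t_j$ for all $j$. Since $\tau$ is compositional, $u\approx v$ implies $\tau u=_\beta\tau v$. This in turn implies $\tau u=_{\beta\eta}\tau v$.

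\step{The language as a model of the scheme}
Interpret $o$ by the set $D$ of all terms over $S$ modulo $\approx$, and write $[t]$ for the class of $t$. Put $m_j:=[s_j]=[t_j]$, and define
\[ \sem{P_j}=\sem{Z_j}=\sem{L_j}=\mathrm{id}_D,\qquad \sem{R_j}=m_j,\qquad
   \sem{C_j}(y,z)=\begin{cases}z&\text{if }y=m_j,\\ y&\text{otherwise.}\end{cases} \]

Say that $\vec x.t$ \emph{represents} a function $\varphi:D^n\to D$ if $\varphi([u_1],\dots,[u_n])=[\,t[\vec u/\vec x]\,]$ for all terms $u_1,\dots,u_n$. If each $\varphi_i$ is represented by some $\vec x_i.t_i$, put
\[ \sem{\bar f}(\varphi_1,\dots,\varphi_m):=[\,f(\vec x_1.t_1,\dots,\vec x_m.t_m)\,]. \]
On all other arguments let $\sem{\bar f}$ take some fixed value. This is well defined. Suppose $\vec x.t$ and $\vec x'.t'$ represent the same function. Evaluating at distinct fresh variables $\vec y$ gives $t[\vec y/\vec x]\approx t'[\vec y/\vec x']$, and $\approx$ is compatible with the constructors (Lem.~\ref{lem:approx}).

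Let $\rho$ be a substitution of terms for the free variables of $t$, and let $[\rho]$ be the induced valuation in $D$. We claim that
\begin{equation}\label{eq:model}
 \sem{t^\circ}_{[\rho]}=[\,t\rho\,].
\end{equation}
This is clear for variables. For $t=f(\vec x_1.t_1,\dots,\vec x_m.t_m)$, choose the bound variables fresh for $\rho$. By the induction hypothesis, $\sem{\lambda\vec x_i.t_i^\circ}_{[\rho]}$ is represented by $\vec x_i.(t_i\rho)$. Hence $\sem{t^\bullet}_{[\rho]}=[\,t\rho\,]$, and $\sem{P_0}$ is the identity. This proves the claim.

The computation uses only the values of the constants, not the rules. It shows that $\sem{s_j^\bullet}=\sem{t_j^\bullet}=m_j$, and so $\sem{M_j}=\sem{N_j}=m_j$. We can now check the rules.
\begin{itemize}
\item Those for inert constants and for $P_j$ hold trivially.
\item The rule for $Z_j$ asks that $\sem{C_j}(y,m_j)=y$ for all $y$.
\item The rule for $L_j$ asks that $\sem{C_j}(m_j,y)=y$ for all $y$.
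\item The rule for $R_j$ asks that $\sem{C_j}(m_j,m_j)=m_j$.
\end{itemize}
The last three hold by the definition of $\sem{C_j}$. So we have a model.

\step{Convertible translations come from congruent terms}
Suppose $\tau u=_{\beta\eta}\tau v$. Then $(u^\circ)^*=_{\beta\eta}(v^\circ)^*$, so $\sem{u^\circ}=\sem{v^\circ}$ by Prop.~\ref{prop:encoding}(b). Taking the identity substitution in \eqref{eq:model} gives $[u]=[v]$.
\end{proof}

\begin{example}[Exs.~\ref{ex:2sig} and~\ref{ex:por} continued]
Every effective 2--signature with r.e.\ reduction has a translation that preserves and reflects conversion of programs. This includes the lambda calculus with parallel or. There is no conflict with Berry's theorem, because $\true$ and $\false$ are not sent to the usual booleans.
\end{example}

\subsection{Consequences}

Typed languages single out a set of well--formed programs among all closed terms.

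\begin{corollary}[Well--Formed Programs]\label{cor:typed}
Let $\mathcal W$ be a set of programs and $\sim$ an r.e.\ equivalence relation on $\mathcal W$. Assume that whenever $s\sim t$, and $p'$ arises from $p\in\mathcal W$ by replacing a closed subterm $s$ by $t$, we have $p'\in\mathcal W$ and $p\sim p'$. Then there is a translation $\tau$ such that, for all $p,q\in\mathcal W$,
\[ p\sim q\iff\tau p=_\beta\tau q\iff\tau p=_{\beta\eta}\tau q. \]
\end{corollary}

\begin{proof}
Apply Thm.~\ref{thm:main} to the program congruence generated by $\sim$, which is r.e. A sequence of replacements starting in $\mathcal W$ stays in $\mathcal W$ and within one $\sim$--class. So this congruence restricts to $\sim$ on $\mathcal W$.
\end{proof}

The hypothesis only says that equals may be replaced by equals. It holds for PCF and for System F in Church style, with type annotations regarded as subterms. Dependent types and conditional rules are covered as soon as they have this replacement property.

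Equality of open terms and the direction of reduction can both be read off through fixed contexts.

\begin{corollary}[Open Terms]\label{cor:open}
Let $\equiv$ be an r.e.\ equivalence relation on all terms that is compatible with the constructors and closed under substitution. There are a translation $\tau$ and closed lambda terms $E_n$ such that, for all terms $u,v$ with free variables among $x_1,\dots,x_n$,
\[ u\equiv v\iff E_n(\lambda\vec x.\tau u)=_\beta E_n(\lambda\vec x.\tau v). \]
\end{corollary}

\begin{proof}
Add a constructor $\mathsf{cl}_n$ of arity $[n]$ for each $n$. Let $\mathcal W$ consist of the programs over $S$ and the programs $\mathsf{cl}_n(\vec x.u)$ with $u$ a term over $S$. Relate programs over $S$ by $\equiv$, and relate $\mathsf{cl}_n(\vec x.u)$ to $\mathsf{cl}_n(\vec x.v)$ if $u\equiv v$. Apply Cor.~\ref{cor:typed} and put $E_n:=F_{\mathsf{cl}_n}$.
\end{proof}

\begin{corollary}[Reduction]\label{cor:order}
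Let $\le$ be an r.e.\ preorder on programs that is propagated from closed subterms to whole programs. There are a translation $\tau$ and closed lambda terms $H$ and $T$ such that, for all programs $p,q$,
\[ p\le q\iff H\,(\tau p)\,(\tau q)=_\beta T. \]
\end{corollary}

\begin{proof}
Add constructors $\mathsf{le}$ of arity $[0,0]$ and $\mathsf{top}$ of arity $[\,]$. Let $\mathcal W$ consist of $\mathsf{top}$, the programs over $S$, and the terms $\mathsf{le}(p,q)$ with $p,q$ programs over $S$. On programs over $S$ let $p\sim q$ mean $p\le q\le p$. Put $\mathsf{top}$ and all $\mathsf{le}(p,q)$ with $p\le q$ into one class, and also relate $\mathsf{le}(p,q)$ to $\mathsf{le}(p',q')$ if $p\sim p'$ and $q\sim q'$. Apply Cor.~\ref{cor:typed}, and put $H:=F_{\mathsf{le}}$ and $T:=F_{\mathsf{top}}$.
\end{proof}

The terms built in Thm.~\ref{thm:main} do not compute outputs. They can, however, be combined with any translation that does. Write $\langle M,N\rangle:=\lambda z.zMN$, with projections $\pi_1,\pi_2$.

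\begin{corollary}[Making a Translation Faithful]\label{cor:refine}
Let $\sim$ be an r.e.\ program congruence, and $\tau_1$ a translation such that $p\sim q$ implies $\tau_1p=_\beta\tau_1q$. There is a translation $\tau$ such that, for all programs $p,q$,
\[ \pi_1(\tau p)=_\beta\tau_1p\qquad\text{and}\qquad p\sim q\iff\tau p=_\beta\tau q. \]
\end{corollary}

\begin{proof}
Let $\tau_2$ be given by Thm.~\ref{thm:main}, and let $F^i_f$ be the combinators of $\tau_i$. For $f$ of arity $[n_1,\dots,n_m]$ put
\begin{gather*}
 F_f:=\lambda a_1\dots a_m.\bigl\langle F_f^1\,a_1^1\cdots a_m^1,\ F_f^2\,a_1^2\cdots a_m^2\bigr\rangle,\\
 \text{where}\quad a_k^i:=\lambda x_1\dots x_{n_k}.\,\pi_i\bigl(a_k\,\langle x_1,x_1\rangle\cdots\langle x_{n_k},x_{n_k}\rangle\bigr).
\end{gather*}
Let $\Delta$ substitute $\langle x,x\rangle$ for every free variable $x$. Induction on $t$ gives $\pi_i((\tau t)\Delta)=_\beta\tau_it$. For a program $p$, the term $\tau p$ is closed and reduces to a pair. Hence $\tau p=_\beta\langle\tau_1p,\tau_2p\rangle$, and both claims follow.
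\end{proof}

An \emph{r.e.\ applicative structure} is a quotient of $\mathbb N$ by an r.e.\ equivalence relation, with a binary operation induced by a computable function.

\begin{corollary}[The Term Model is Universal]\label{cor:app}
Every r.e.\ applicative structure embeds into the closed lambda terms modulo $\beta$ under application, and likewise modulo $\beta\eta$.
\end{corollary}

\begin{proof}
Take one constructor without arguments for each natural number, and one of arity $[0,0]$. Call two programs congruent if they have the same value in the structure. Thm.~\ref{thm:main} gives closed terms $u_a$, one for each element $a$ and pairwise distinct modulo $\beta\eta$. It also gives a closed term $B$ with $B\,u_a\,u_b=_\beta u_{a\cdot b}$.

A standard self--application turns $B$ into application. Put
\[ H:=\lambda hvuz.\,z\,h\,(B\,u\,v)\qquad\text{and}\qquad e(a):=\lambda z.\,z\,H\,u_a. \]
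Then
\[ e(a)\,e(b)=_\beta e(b)\,H\,u_a=_\beta H\,H\,u_b\,u_a=_\beta e(a\cdot b). \]
Since $e(a)\,(\lambda xy.y)=_\beta u_a$, the map $e$ is injective, even modulo $\beta\eta$.
\end{proof}

Thus the closed term model of every r.e.\ lambda theory is isomorphic to a substructure of the initial one. In particular, the closed term models for $\beta$ and for $\beta\eta$ embed into each other. These embeddings preserve application; they do not preserve $\cK$ and $\cS$.

\subsection{Some Remarks}

\begin{remark}[about monads]
By the first statement of Thm.~\ref{thm:main}, $\tau$ induces an \emph{injective} morphism of monads from the terms modulo $\approx$ to the lambda terms modulo $\beta$. So a language presented by an r.e.\ set of closed equations embeds as a whole, with its open terms and its substitution.
\end{remark}

\begin{remark}[about normal forms]
If $\tau$ is faithful and all $\tau p$ have normal forms, then $\sim$ is decidable. Terms without normal form are therefore unavoidable in Thm.~\ref{thm:main}.
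\end{remark}

\section{Beyond Programs and Conversion}\label{sec:beyond}

\subsection{Two Obstructions}

One might ask for a representation in which the equations of a language hold for \emph{all} terms of the target. No target allows this for all languages. The argument is the classical fixed point argument underlying Huet's example of non--confluence \cite{Huet}.

\begin{proposition}\label{prop:open}
Let $Q$ be a monad on sets with a representation of the lambda calculus that satisfies $\beta$ as an equation. Suppose $Q$ also carries first--order operations $\true,\false,\mathsf s,\mathsf{eq}$ with
\[ \mathsf{eq}(x,x)=\true\qquad\text{and}\qquad\mathsf{eq}(x,\mathsf s(x))=\false. \]
Then $\true=\false$ in $Q$, although these two equations alone do not imply it.
\end{proposition}

\begin{proof}
A fixed point combinator applied to $\lambda x.\mathsf s(x)$ yields an element $M$ with $M=\mathsf s(M)$. Then $\true=\mathsf{eq}(M,M)=\mathsf{eq}(M,\mathsf s(M))=\false$. On the other hand, the natural numbers with successor and equality test satisfy both equations, with $\true\ne\false$.
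\end{proof}

One might also ask that reduction of programs correspond exactly to $\beta$--reduction. This fails already for a finite terminating system.

\begin{proposition}\label{prop:red}
Consider the 2--signature with constants $\mathsf t,\mathsf j$, a constructor $\mathsf a$ of arity $[0,0]$, and the inequations
\[ \mathsf a(\mathsf t,\mathsf t)\le\mathsf t\qquad\text{and}\qquad\mathsf t\le\mathsf j. \]
It has no representation in the lambda calculus with $\beta$--reduction whose initial morphism reflects reduction on programs.
\end{proposition}

\begin{proof}
A representation consists of closed terms $T,J$ and a term $A(x,y)$ such that $A(T,T)\red_\beta T$ and $T=T_0\to_\beta T_1\to_\beta\dots\to_\beta T_m=J$. Let $r$ be the number of redexes in $T$. Let $B(x_1,\dots,x_N)$ be the image of a full binary tree of $\mathsf a$'s with $N>mr$ leaves. Then $B(T,\dots,T)\red_\beta T$.

We show by induction on $k\le m$ that there is a set $\mathcal I_k$ of at least $N-kr$ leaves with the following property. The term $B_k$, obtained from $B$ by putting $T_k$ at the leaves in $\mathcal I_k$ and $T$ at all others, reduces to $T$. For $k=0$ take all leaves.

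Given $\mathcal I_k$ with $k<m$, we mark redexes in $B_k$. For each $i\in\mathcal I_k$, and in every copy of $T_k$ substituted for $x_i$, mark with colour $i$ the redex contracted in $T_k\to_\beta T_{k+1}$. Trace the marks along a reduction $B_k\red_\beta T$. Each redex of $T$ carries at most one colour, so at most $r$ colours survive. Let $\mathcal I_{k+1}$ consist of the other colours, and forget the surviving ones.

Contracting all marked redexes maps a reduction of marked terms to a $\beta$--reduction \cite[Sec.~11.1]{Barendregt}. This leaves the final term $T$ unchanged. It turns $B_k$ into the term with $T_{k+1}$ at the leaves in $\mathcal I_{k+1}$, with $T_k$ at the other leaves in $\mathcal I_k$, and with $T$ elsewhere. So that term reduces to $T$. It is a reduct of $B_{k+1}$, which completes the induction.

The set $\mathcal I_m$ is nonempty. Hence $B_m$ is the image of a program containing $\mathsf j$, and $B_m\red_\beta T$. But every reduct of such a program still contains $\mathsf j$, so it does not reduce to $\mathsf t$.
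\end{proof}

\subsection{Groups of Lambda Terms}

Some equations between open terms can be represented faithfully. For unary constructors, equations such as $g(h(x))=k(x)$ describe a semigroup. A faithful representation is then an embedding into the semigroup of closed lambda terms under composition $M\circ N=\lambda x.M(Nx)$. For groups, Prop.~\ref{prop:encoding} gives a complete answer.

\begin{theorem}\label{thm:groups}
A finitely generated group is isomorphic to a subsemigroup of the closed lambda terms modulo $\beta$ under composition if and only if it is recursively presented. The same holds modulo $\beta\eta$.
\end{theorem}

\begin{proof}
Such a subsemigroup has an r.e.\ word problem, which proves necessity.

By Higman's theorem \cite{Higman}, every finitely generated recursively presented group embeds into a finitely presented group $\Gamma$. It suffices to embed $\Gamma$. Choose a finite monoid presentation of $\Gamma$ with relations $w_1=1,\dots,w_r=1$, where $r\ge1$ and the words $w_i$ are nonempty.

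\step{The scheme}
Take an inert constant for each generator, and constants $e_1,\dots,e_r$, all of type $o\to o$. A nonempty word $c_1\cdots c_p$ of constants stands for $\lambda y.c_1(\cdots(c_p\,y)\cdots)$. Modulo $\beta$, concatenation is then composition. Put $s:=e_1\cdots e_r$. For a word $w=b_1\cdots b_p$ in the generators put
\[ \overline w:=s\,b_1\,s\,b_2\cdots s\,b_p, \]
which is empty if $w$ is. For nonempty $w$, define $\widetilde w$ by $\overline w=s\,\widetilde w$. The rule for $e_i$ is
\[ e_i\ \to\ e_i\cdots e_r\ \widetilde{w_i}\ e_1\cdots e_i . \]

\step{The homomorphism}
Applying the rule for $e_i$ inside $s$ gives $s=s\,\widetilde{w_i}\,s=\overline{w_i}\,s$ modulo $\beta\delta$. Every word $\overline v\,s$ begins with $s$. Hence $\overline{u\,w_i\,v}\,s=\overline{u\,v}\,s$ for all words $u,v$ in the generators. So $\overline w\,s$ depends only on the element of $\Gamma$ represented by $w$.

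For $g\in\Gamma$, represented by $w$, put $\psi(g):=\overline w\,\overline{w_1}$. This is well defined modulo $\beta\delta$, since $\overline{w_1}$ begins with $s$. If $w'$ represents $h$, then $w\,w_1\,w'$ represents $gh$, and therefore
\[ \psi(g)\,\psi(h)=\overline{w\,w_1\,w'}\;\overline{w_1}=\psi(gh). \]
By Prop.~\ref{prop:encoding}(a), the map $g\mapsto\psi(g)^*$ is a homomorphism into the lambda terms modulo $\beta$.

\step{Injectivity}
Interpret $o$ by $\Gamma$, each generator by left multiplication, and each $e_i$ by the identity. This is a model, because $w_i=1$ in $\Gamma$. In it, $\psi(g)$ denotes left multiplication by $g$. By Prop.~\ref{prop:encoding}(b), $\psi(g)^*=_{\beta\eta}\psi(h)^*$ implies $g=h$.
\end{proof}

\section{Conclusions \& Future Work}

For programs up to conversion, the pure lambda calculus is a universal target of the translations provided by initial semantics. The congruences that it induces are exactly the recursively enumerable ones, for every effective signature with binding. The statement does not extend to open terms or to reduction.

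Three questions remain. First, we have not characterized the monads that embed into the lambda terms modulo $\beta$. We do not even know whether Thm.~\ref{thm:groups} extends from groups to semigroups. Second, Thm.~\ref{thm:main} holds for every lambda theory between $\beta$ and $\beta\eta$, and one may ask which other r.e.\ lambda theories are universal. Third, the proofs given here have not been formalized. A formalization would provide certified faithful translations for the languages generated by the \textsf{Coq} development of \cite{Ahrens} whose reduction is recursively enumerable.

\end{document}
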